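# Mixing transformations of funny rank one without minimal self-joinings

Claude

*Autonomous unpublished manuscript*

**Abstract** A mixing transformation of rank one has minimal self-joinings (King) and is threefold mixing (Kalikow). We show that neither theorem extends to rank one along arbitrary Følner sets. There is a mixing transformation, all of whose nonzero powers have funny rank one, which is neither prime nor simple and whose centralizer contains the infinite-dimensional torus. Its towers are indexed by unions of intervals of equal length, and the number of intervals can grow as slowly as we please; with a bounded number, King's theorem still holds. We also give a mixing action of a torsion abelian group which has rank one along finite subgroups and is not threefold mixing.

## Introduction

Let a countable abelian group $G$ act on a standard probability space $(X,\mu)$ by measure-preserving transformations $T^g$. A *tower* is a pair $(F,E)$ in which the *shape* $F\subset G$ is finite and the *levels* $T^fE$ ($f\in F$) are pairwise disjoint. The action has *rank one along* $(F_n)$ if there are towers $(F_n,E_n)$ such that every measurable set $C$ satisfies $\mu(C\,\triangle\, C_n)\to0$ for suitable unions $C_n$ of levels of the $n$th tower. Such an action is ergodic.

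For $G=\mathbf Z$ and intervals $F_n$, this is the classical notion of rank one. With no restriction on the shapes, it is Thouvenot's *funny rank one* [F1], [F2]. The latter still implies simple spectrum, as well as approximate transitivity (AT) in the sense of Connes and Woods [CW]. With Følner shapes, it is the usual definition of rank one for group actions.

A *self-joining* is a measure on $X\times X$, invariant under the diagonal action, whose marginals are both $\mu$. The action has (twofold) *minimal self-joinings* if every ergodic self-joining is either $\mu\times\mu$ or is carried by the graph of some $T^g$. It is (twofold) *simple* if the same holds with graphs of arbitrary elements of the centralizer. A mixing transformation with minimal self-joinings commutes only with its powers, and is *prime*, that is, has no proper nontrivial factors.

Mixing transformations of rank one were first constructed by Ornstein [O], and their structure is very restricted. Kalikow [Ka] showed that they are threefold mixing, and King [K3] that they have minimal self-joinings; see also Ryzhikov [R1]. King also showed that the $k$th power of such a transformation has rank exactly $k$ [K2], and that the centralizer of any rank one transformation is the weak closure of its powers [K1].

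Are the theorems of King and Kalikow consequences of approximation by a single tower, or do they depend on its shape? The main positive result for general shapes is due to del Junco and Yassawi [JY]. They proved that a mixing action of rank one along a Følner sequence is mixing of all orders, under two hypotheses. The first is that $G$ contain an element of infinite order. The second is the *bounded intersection property*: for some constant $C$, no $F_n$ meets more than $C$ pairwise disjoint translates of itself. Under the second hypothesis, King's theorem also holds. For $G=\mathbf Z$, a recent preprint [OA] obtains multiple mixing with no assumption on rank, but this does not restrict twofold joinings. As far as we know, King's theorem has remained undecided for funny rank one transformations, and Kalikow's for rank one actions of general abelian groups.

The closest earlier counterexamples give up mixing. Downarowicz and Kwiatkowski [DK] showed that the weak closure theorem fails for rank one $\mathbf Z^2$-actions, and Downarowicz and Serafin [DS] found partially mixing ones with nontrivial self-joinings. Ryzhikov [R2] gave mildly mixing transformations, of local rank close to one, with uncountable centralizer and uncountably many factors. Chaika and Robertson [CR], answering a question of Thouvenot, constructed a mildly mixing rank one transformation without minimal self-joinings. The examples here are mixing.

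*Statement of results.* Section 1 is combinatorial. Over any finite abelian group, we construct a word whose autocorrelations are all small, but which can be almost tiled by a single pattern, and equally by that pattern plus any constant.

In section 2, these words supply the spacers of a rank one transformation and the values of a cocycle over it. The resulting skew product is mixing for every ergodic fibre. Section 3 shows that if the fibre has rank one along finite subgroups, then every nonzero power of the skew product has funny rank one.

Section 4 answers both questions in the negative. Proposition 4.1 shows that the element of infinite order cannot be omitted from the theorem of del Junco and Yassawi. The main result, Theorem 4.2, is a mixing transformation of funny rank one which has continuum many factors, is not simple, and commutes with a copy of $\mathbf T^{\mathbf N}$.

Section 5 explains why the shapes in Theorem 4.2 are as close to intervals as they can be.

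## 1 Words with many packings

Intervals are intervals of integers unless we say otherwise. Let $\Sigma$ be a nontrivial finite abelian group. A *word* of length $N$ is a map $s:[0,N)\to\Sigma$. For characters $\chi,\chi'$ of $\Sigma$ and $m\in\mathbf Z$, put
$$
\operatorname{cor}_{\chi,\chi'}(s,m)=\frac1N\sum_{i,\ i+m\in[0,N)}\chi(s(i+m))\,\chi'(s(i)).
$$
We call $s$ *$\epsilon$-uncorrelated* if this has modulus at most $\epsilon$ whenever $m\ne0$ and $\chi,\chi'$ are not both trivial.

The Fourier coefficients of a function $\Psi$ on $\Sigma\times\Sigma$ have $l^1$-norm at most $|\Sigma|\,\|\Psi\|_\infty$, by Cauchy–Schwarz. So if $s$ is $\epsilon$-uncorrelated and $m\neq0$, then
$$
\Bigl|\frac1N\sum_{i,\ i+m\in[0,N)}\Psi(s(i+m),s(i))\Bigr|\le|\text{mean of }\Psi|+\epsilon\,|\Sigma|\,\|\Psi\|_\infty. \tag{1}
$$

A *pattern* is a map $w:A\to\Sigma$ whose *support* $A$ is a finite set of integers with $\min A=0$. A *packing* of $w$ in $s$ is a set $B$ of integers such that the sets $A+b$ ($b\in B$) are disjoint subsets of $[0,N)$, and $s(a+b)=w(a)$ for all $a\in A$ and $b\in B$. Its *density* is $|A||B|/N$. For $\eta\in\Sigma$, we write $w+\eta$ for the pattern $a\mapsto w(a)+\eta$.

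We use the bounded differences inequality [M]. If $Z$ is a real function of $n$ independent random variables, and changing any one of them changes $Z$ by at most $c$, then $\mathbf P(Z-\mathbf EZ\ge y)\le\exp(-2y^2/nc^2)$ for $y>0$.

The first step produces one pattern which can be laid down in two ways. Laid down with random displacements, it gives an uncorrelated word. Laid down periodically, it gives a word in which a translation has the effect of adding a constant.

**LEMMA 1.1** *Let $0<\delta<1$. There exist a pattern $w$ and a positive integer $N_*$ such that for every positive multiple $N$ of $N_*$, there are words $u,v$ of length $N$ with the following properties.*

*(a) The word $u$ is $\delta$-uncorrelated, and $w$ has a packing in $u$ of density at least $1-\delta$.*

*(b) For every $\eta\in\Sigma$, the pattern $w+\eta$ has a packing in $v$ of density at least $1-\delta$.*

*Proof.* Embed $\Sigma$ in $(\mathbf Z/q)^e$ for suitable $q$ and $e$. Choose $r$ with $(1-1/q)^r\le\delta/4$, and put $d=er$ and $\tau=\delta/(8\cdot3^d)$. Choose integers $t$ and $Q\ge2$ with
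$$
2^{d+1}|\Sigma|/t\le\delta/4,\qquad (1-1/Q)^d\ge1-\delta/2 .
$$
Let $L$ be a large multiple of $q$, with $t/L\le\delta/8$, and put $M=LQ$. Repeating the embedding $r$ times and multiplying by $L/q$ gives an injective homomorphism $\iota:\Sigma\to(\mathbf Z/L)^d$. If $\eta\ne0$, at least $r$ coordinates of $\iota\eta$ are nonzero multiples of $L/q$.

*The pattern.* Choose $W:(\mathbf Z/L)^d\to\Sigma$ at random subject to
$$
W(x+\iota\eta)=W(x)+\eta\qquad(\eta\in\Sigma), \tag{2}
$$
by taking independent uniform values on a set of representatives of the cosets of $\iota\Sigma$. Regard $W$ as a periodic function on $\mathbf Z^d$. Put
$$
\Omega=[0,L-t)\times[0,L)^{d-1},\qquad \mathcal Z=\{k\in(-L,L)^d: k\bmod L\in\iota\Sigma\},
$$
so that $|\mathcal Z|\le2^d|\Sigma|$. For $\chi,\chi'$ not both trivial and $k\in(-L,L)^d$, define
$$
\Phi(k)=\sum_{x,\ x+k\in\Omega}\chi(W(x+k))\,\chi'(W(x)).
$$

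If $k\notin\mathcal Z$, then $W(x+k)$ and $W(x)$ are independent and uniform, so $\mathbf E\Phi(k)=0$. Each of the $L^d/|\Sigma|$ independent values affects at most $2|\Sigma|$ terms. Applying the bounded differences inequality to real and imaginary parts, we see that $|\Phi(k)|>\tau L^d$ has probability at most $4\exp(-cL^d)$, where $c>0$ does not depend on $L$. There are at most $(2L)^d|\Sigma|^2$ triples $(k,\chi,\chi')$. So for $L$ large we can fix $W$ such that, for all such $\chi,\chi'$,
$$
|\Phi(k)|\le\tau L^d\qquad(k\notin\mathcal Z). \tag{3}
$$
If $k\in\mathcal Z\setminus\{0\}$, then $k\bmod L$ is nonzero, so $|k_i|\ge L/q$ for at least $r$ indices $i$. Counting terms gives
$$
|\Phi(k)|\le(1-1/q)^rL^d\qquad(k\in\mathcal Z\setminus\{0\}). \tag{4}
$$

For $x\in\mathbf Z^d$, write $\bar x=\sum_{i=0}^{d-1}x_iM^i$. This map is additive, and is injective on $[0,M)^d$ and on $(-L,L)^d$. Let $A=\{\bar x:x\in\Omega\}$, and set $w(\bar x)=W(x)$. In what follows, $N$ is a multiple of $M^d$ and $j$ ranges over $[0,N/M^d)$.

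*The word $v$.* Set $v(\bar x+jM^d)=W(x)$ for $x\in[0,M)^d$. Given $\eta$, let $z\in[0,L)^d$ represent $\iota\eta$. For $y\in[0,Q-1)^d$, the boxes $\Omega+z+Ly$ are disjoint subsets of $[0,M)^d$. By (2), the integers $\overline{z+Ly}+jM^d$ therefore form a packing of $w+\eta$ in $v$. Its density is $(1-t/L)(1-1/Q)^d\ge1-\delta$. This proves (b).

*The word $u$.* Let $B$ consist of the integers $\overline{Ly}+jM^d$ with $y\in[0,Q)^d$. The translates by $B$ of $\{\bar x:x\in[0,L)^d\}$ partition $[0,N)$, and $N=L^d|B|$. Move each $b\in B$ to the right by an independent uniform element of $[0,t)$, and call the resulting set $B^*$. The sets $A+b$ ($b\in B^*$) are disjoint subsets of $[0,N)$.

Let $\rho(m)$ be the number of pairs $(b,b')\in B^*\times B^*$ with $b-b'=m$. The intervals $b+[0,t)$, for $b\in B$, are disjoint. Hence if $m\ne0$, then given one point $b'$ of $B^*$, the conditional probability that $b'+m\in B^*$ is at most $1/t$. Thus $\mathbf E\rho(m)\le|B|/t$. Moving one point changes $\rho(m)$ by at most $2$, so $\rho(m)>2|B|/t$ has probability at most $\exp(-|B|/2t^2)$. Only $|m|<N=L^d|B|$ need be considered. So for all sufficiently large $N$, we can fix $B^*$ with
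$$
\rho(m)\le2|B|/t\qquad(m\ne0). \tag{5}
$$
Let $N_*$ be a multiple of $M^d$ beyond this threshold.

We need one more estimate. Fix $m$ and $b'\in B^*$, and consider the $b\in B^*$ for which $b-b'=m-\bar k$ with $k\in(-L,L)^d$. The corresponding sets $A+b$ are disjoint, have at least $L^d/2$ elements each, and lie in a translate of $\{\bar x:x\in(-L,2L)^d\}$. Therefore
$$
\sum_{k\in(-L,L)^d}\rho(m-\bar k)\le2\cdot3^d|B|. \tag{6}
$$

Put $u(a+b)=w(a)$ for $a\in A$ and $b\in B^*$, and $u=0$ elsewhere. Then $B^*$ is a packing of density $1-t/L$. Let $m\ne0$. Apart from at most $2Nt/L\le\delta N/4$ terms involving an uncovered position, the sum $N\operatorname{cor}_{\chi,\chi'}(u,m)$ is
$$
\sum_{k\in(-L,L)^d}\Phi(k)\,\rho(m-\bar k).
$$
By (3) and (6), the terms with $k\notin\mathcal Z$ contribute at most $2\cdot3^d\tau N=\delta N/4$. By (5), those with $k\in\mathcal Z$ and $\bar k\ne m$ contribute at most $2|\mathcal Z|N/t\le\delta N/4$. At most one term remains. It has $k\in\mathcal Z\setminus\{0\}$ and $\rho(0)=|B|$, so by (4) it contributes at most $\delta N/4$. This proves (a). ∎

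We now combine the two words. A small proportion of $v$ does little harm to the correlations. If the combined word is then used in each of many digits, almost every position has some digit in $v$, and one such digit is enough to add a constant.

**PROPOSITION 1.2** *Let $0<\epsilon<1$. There is an integer $p=p(\Sigma,\epsilon)$ with the following property. For every positive integer $N'$, there exist an $\epsilon$-uncorrelated word $s$ whose length is divisible by $N'$, and a pattern $w$ whose support has $p$ elements, such that for every $\eta\in\Sigma$, the pattern $w+\eta$ has a packing in $s$ of density at least $1-\epsilon$.*

*Proof.* Choose an integer $P\ge4/\epsilon$, then $n$ with $(1-1/P)^n\le\epsilon/2$, and put $\delta=\epsilon/4n$. Lemma 1.1 gives a pattern $w_1:A_1\to\Sigma$ and an integer $N_*$. Put $N_0=N_*N'$ and $N=PN_0$. Let $s_1$ be the word $v$ of length $N_0$ followed by the word $u$ of length $(P-1)N_0$. For each $m$, at most $N_0$ of the pairs $(i,i+m)$ fail to lie inside $u$. So $s_1$ is $(\delta+1/P)$-uncorrelated, and $\delta+1/P\le\epsilon/2$.

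Define a word $s_l$ of length $N^l$, and a pattern $w$, by
$$
s_l\Bigl(\sum_{j<l}i_jN^j\Bigr)=\sum_{j<l}s_1(i_j)\quad(0\le i_j<N),\qquad
w\Bigl(\sum_{j<n}a_jN^j\Bigr)=\sum_{j<n}w_1(a_j)\quad(a_j\in A_1).
$$
Take $s=s_n$. The support of $w$ has $p=|A_1|^n$ elements, independently of $N'$.

Write $m=m_0+Nm_1$ with $0\le m_0<N$. Separating the terms with and without a carry from the lowest digit, and suppressing $\chi,\chi'$, we have
$$
\operatorname{cor}(s_l,m)=\operatorname{cor}(s_1,m_0)\operatorname{cor}(s_{l-1},m_1)+\operatorname{cor}(s_1,m_0-N)\operatorname{cor}(s_{l-1},m_1+1).
$$
If $m_0\ne0$, both products have modulus at most $\epsilon/2$. If $m_0=0$ and $m\ne0$, then the second product vanishes and $m_1\ne0$. By induction on $l$, every $s_l$ is $\epsilon$-uncorrelated.

Let $B'_\eta$ be the packing of $w_1+\eta$ in the $v$ part of $s_1$, and let $B''$ be the packing of $w_1$ in the $u$ part. Fix $\eta$. For each nonempty $J\subset[0,n)$, take all integers $b=\sum_{j<n} b_jN^j$ such that
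$$
b_j\in B'_\eta\ \text{ for } j=\min J,\qquad b_j\in B'_0\ \text{ for the other } j\in J,\qquad b_j\in B''\ \text{ for } j\notin J .
$$
No carries occur when such a $b$ is added to a point $a$ of the support of $w$, so $s(a+b)=w(a)+\eta$. The sum $a+b$ determines $J$, namely the set of places at which its digit is less than $N_0$. It then determines each $a_j$ and $b_j$. So we have a packing of $w+\eta$, and its density is at least
$$
(1-\delta)^n\sum_{J\ne\emptyset}P^{-|J|}(1-1/P)^{n-|J|}=(1-\delta)^n\bigl(1-(1-1/P)^n\bigr)\ge1-\epsilon .\qquad∎
$$

*Remark.* Form the $\Sigma\times\Sigma$ matrix whose $(g,\eta)$ entry is the polynomial $\sum_{s(i)=g+\eta}x^i$. Up to the order of the columns, it is circulant over $\Sigma$. If $B_\eta$ is the packing of $w+\eta$, then this matrix is approximately the product of the column $\bigl(\sum_{w(a)=g}x^a\bigr)_g$ and the row $\bigl(\sum_{b\in B_\eta}x^b\bigr)_\eta$. Handelman [H, Theorem 1.3 and Lemma 2.5] uses such factorizations, with nonnegative real coefficients, to prove that finite abelian group extensions are AT. For funny rank one, the coefficients of the factors and of their product must be $0$ or $1$.

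The word $s_n$ is a power of $s_1$ in Keane's product of blocks [Ke]. Its use here is in the spirit of the theorem of Dooley and Quas [DQ] that the Morse system is AT. The random displacements are a form of Ornstein's random spacers [O].

## 2 Mixing skew products

Let $\Lambda$ be an abelian group which is the union of finite subgroups $H_1\subset H_2\subset\cdots$, and let $\omega:\mathbf N\to\mathbf N$ tend to infinity. Put
$$
t_n=(n+1)!,\qquad \Sigma_n=\mathbf Z/t_n\times H_n,\qquad \epsilon_n=2^{-n}/|\Sigma_n|,\qquad p_n=p(\Sigma_n,\epsilon_n).
$$
We choose heights $h_n$ such that
$$
2^nt_n\text{ divides }h_n\qquad\text{and}\qquad\omega(h_n)\ge p_n. \tag{7}
$$
Start with any such $h_1$. Given $h_n$, put $\ell_n=h_n+t_n$. Apply Proposition 1.2 to $\Sigma_n$ and $\epsilon_n$, obtaining a word $s_n$ of length $N_n$ and a pattern $w_n$, and put $h_{n+1}=\ell_nN_n$. Taking $N'$ to be a large multiple of $2^{n+1}t_{n+1}$ ensures (7) for $n+1$.

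Write $s_n(i)=(\theta_n(i),\sigma_n(i))$, where $\theta_n(i)$ is regarded as an integer in $[0,t_n)$, and put
$$
c_n(i)=\ell_ni+\theta_n(i)\qquad(0\le i<N_n).
$$
The intervals $c_n(i)+[0,h_n)$ are disjoint subsets of $[0,h_{n+1})$.

Construct a rank one transformation $R$ by cutting and stacking. The $n$th column $X_n$ has base $E_n$ and height $h_n$. It is cut into $N_n$ subcolumns of equal width, and the $i$th of these is placed at height $c_n(i)$ in $X_{n+1}$. The remaining levels of $X_{n+1}$ are spacers. The measures of successive columns have ratio $\ell_n/h_n\le1+2^{-n}$, so we may normalize the measure $\mu$ on $X=\bigcup X_n$ to be a probability.

Define $\psi_n:X_n\to H_n$, constant on levels, as follows. Let $\psi_1=0$. Let $\psi_{n+1}=\psi_n-\sigma_n(i)$ on the $i$th subcolumn of $X_n$, and $\psi_{n+1}=0$ on the new spacers. For $x$ in $X_n$ but not in its top level, put $\varphi(x)=\psi_n(Rx)-\psi_n(x)$. This does not depend on $n$, and it defines $\varphi:X\to\Lambda$ almost everywhere.

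Given a measure-preserving action $S$ of $\Lambda$ on a standard probability space $(Y,\nu)$, called the *fibre*, let
$$
T_Y(x,y)=(Rx,S_{\varphi(x)}y).
$$
This commutes with each $\mathrm{id}\times S_\lambda$. For $0\le j<h_n$ and measurable $D\subset Y$, put
$$
[j,D]_n=\{(x,S_{\psi_n(x)}y):x\in R^jE_n,\ y\in D\}.
$$
From the definitions, $T_Y[j,D]_n=[j+1,D]_n$ if $j+1<h_n$, and $(\mathrm{id}\times S_\lambda)[j,D]_n=[j,S_\lambda D]_n$. Moreover,
$$
[j,D]_n=\bigsqcup_{0\le i<N_n}[\,j+c_n(i),\ S_{\sigma_n(i)}D\,]_{n+1}. \tag{8}
$$

**THEOREM 2.1** *If the action of $\Lambda$ on $Y$ is ergodic, then $T_Y$ is mixing.*

*Proof.* Let $\Gamma=\mathbf Z\times\Lambda$. For $\gamma=(m,\lambda)\in\Gamma$, define unitaries $U_\gamma$ on $L^2(X\times Y)$ and $V_\gamma$ on $L^2(\mathbf Z\times Y)$ by
$$
U_\gamma1_C=1_{T_Y^m(\mathrm{id}\times S_\lambda)C},\qquad V_\gamma1_{\{j\}\times D}=1_{\{j+m\}\times S_\lambda D}.
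$$
Let $J_n:L^2([0,h_n)\times Y)\to L^2(X\times Y)$ be the isometry sending $1_{\{j\}\times D}$ to $\mu(E_n)^{-1/2}1_{[j,D]_n}$. Write $\gamma_n(i)=(c_n(i),\sigma_n(i))$. Then (8) says that
$$
J_n=J_{n+1}P_n,\qquad\text{where } P_n=N_n^{-1/2}\sum_iV_{\gamma_n(i)} .
$$
The ranges of the $J_n$ increase, and their union is dense.

Let $e$ be either $(1,0)$ or an element $(0,\lambda_0)$. Take any $n_0$, with $\lambda_0\in H_{n_0}$ in the second case, and let $f,f'$ be unit vectors in the range of $J_{n_0}$. For $n\ge n_0$, write $f=J_n\xi_n$ and $f'=J_n\xi'_n$, and put
$$
a_n(\gamma)=\langle V_\gamma\xi_n,\xi'_n\rangle,\qquad b_n(\gamma)=a_n(\gamma+e)-a_n(\gamma).
$$
Then $|a_n|\le1$, $|b_n|\le2$, and $b_n(m,\lambda)=0$ if $|m|>h_n$.

For fixed $\gamma=(m,\lambda)$, we have $a_n(\gamma)\to\langle U_\gamma f,f'\rangle$. Indeed, the difference is at most the norm of the restriction of $f$ to the sets $R^jE_n\times Y$ with $0\le j<h_n$ and $j+m\notin[0,h_n)$. These have total measure at most $|m|\mu(E_n)$, which tends to zero.

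Since $\xi_{n+1}=P_n\xi_n$ and $\xi'_{n+1}=P_n\xi'_n$,
$$
b_{n+1}(\gamma)=\frac1{N_n}\sum_{i,i'}b_n\bigl(\gamma+\gamma_n(i')-\gamma_n(i)\bigr).
$$
The terms with $i'=i$ add up to $b_n(\gamma)$. Thus
$$
b_{n+1}(\gamma)-b_n(\gamma)=\sum_{j\ne0}\frac1{N_n}\sum_{i,\ i+j\in[0,N_n)}\Psi_j\bigl(s_n(i+j),s_n(i)\bigr),
$$
where, for $\theta,\theta'\in[0,t_n)$ and $\sigma,\sigma'\in H_n$,
$$
\Psi_j\bigl((\theta',\sigma'),(\theta,\sigma)\bigr)=b_n\bigl(m+\ell_nj+\theta'-\theta,\ \lambda+\sigma'-\sigma\bigr).
$$

The function $\Psi_j$ vanishes unless $|m+\ell_nj|<\ell_n$, and this holds for at most two values of $j$. If $e=(1,0)$, the sum of $\Psi_j$ over $\theta'$ telescopes, so the mean of $\Psi_j$ has modulus at most $2/t_n$. If $e=(0,\lambda_0)$, the sum over $\sigma'$ is zero. So by (1),
$$
\sup_\gamma|b_{n+1}(\gamma)-b_n(\gamma)|\le4/t_n+4\cdot2^{-n}.
$$

This is summable, so $b_n$ converges uniformly on $\Gamma$. Each $b_n(m,0)$ vanishes for large $|m|$, and therefore
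$$
\langle U_{(m,0)}(U_e-1)f,f'\rangle\to0\qquad\text{as }|m|\to\infty .
$$
By density, this holds for all $f,f'\in L^2(X\times Y)$.

Finally, a function orthogonal to the ranges of all the $U_e-1$ is fixed by all the $U_e$. As $\Lambda$ is ergodic on $Y$, it depends only on $x$, and as $R$ is ergodic, it is constant. So these ranges span a dense subspace of the functions of mean zero, and $T_Y$ is mixing. ∎

## 3 Towers for the powers

Suppose the fibre has a tower of shape $H_n$. Over the $n$th column of $R$, the skew product then has $|H_n|$ evident towers, and its $k$th power has $k|H_n|$. The packings of Proposition 1.2 merge all of these into one.

**THEOREM 3.1** *Suppose that the action of $\Lambda$ on $Y$ has rank one along $(H_n)$, and let $k\ne0$. Then $T_Y^k$ has rank one along shapes $F_n$ (for $n\ge|k|$), where $F_n$ is a disjoint union of at most $\omega(h_n)$ intervals of length $h_n/|k|$. In particular, $(F_n)$ is a Følner sequence.*

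*Proof.* Replacing $F_n$ by $-F_n$ if necessary, we may assume $k>0$. Let $(H_n,D_n)$ be the towers in $Y$. Call the sets $[j,S_\lambda D_n]_n$, for $0\le j<h_n$ and $\lambda\in H_n$, the *$n$-cells*. Since $\psi_n$ is constant on levels and takes values in $H_n$, these are exactly the rectangles $R^jE_n\times S_\lambda D_n$. Hence they are disjoint, and every measurable set is approximated by unions of $n$-cells as $n\to\infty$.

It therefore suffices to find, for each $n\geq k$, a tower for $T_Y^k$ each of whose levels lies in an $n$-cell, in such a way that the total measures tend to $1$.

Fix $n\ge k$, and drop the subscript $n$ from $h,t,\ell,N,c,\sigma,s,w$. Then $k<t$, and $k$ divides $t$, $h$ and $\ell$. Write $w=(\alpha,\beta):A\to\Sigma_n$, with $\alpha(a)\in[0,t)$, and put
$$
A'=\{a\in A:\alpha(a)<t-k\}.
$$
Adding a constant to $w$ does not affect the conclusion of Proposition 1.2. By averaging over this constant, we may assume that $|A'|\ge(1-k/t)|A|$.

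For $0\le\rho<k$ and $\eta\in H_n$, let $B_{\rho,\eta}$ be a packing of $w+(\rho,\eta)$ in $s$, of density at least $1-\epsilon_n$. Let $a\in A'$ and $b\in B_{\rho,\eta}$. Since $\alpha(a)+\rho<t$, no reduction modulo $t$ occurs, and
$$
c(a+b)=\bigl(\ell a+\alpha(a)\bigr)+\bigl(\ell b+\rho\bigr),\qquad\sigma(a+b)=\beta(a)+\eta. \tag{9}
$$
Define
$$
E=\bigcup_{\rho,\eta}\ \bigcup_{b\in B_{\rho,\eta}}[\,\ell b+\rho,\ S_\eta D_n\,]_{n+1},\qquad
F_n=\Bigl\{m: km\in\bigcup_{a\in A'}\bigl(\ell a+\alpha(a)+[0,h)\bigr)\Bigr\}.
$$
The first definition makes sense because $0\in A$ forces $0\le b<N$. The set $F_n$ is a disjoint union of $|A'|$ intervals of length $h/k$, and $|A'|\le p_n\le\omega(h_n)$.

Let $m\in F_n$, and write $km=\ell a+\alpha(a)+j$ with $a\in A'$ and $0\le j<h$. By (9), the image under $T_Y^{km}$ of the piece of $E$ indexed by $(\rho,\eta,b)$ is
$$
[\,km+\ell b+\rho,\ S_\eta D_n\,]_{n+1}=[\,j+c(a+b),\ S_{\sigma(a+b)}S_{-\beta(a)}D_n\,]_{n+1}. \tag{10}
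$$
By (8), this lies in the $n$-cell $[j,S_{-\beta(a)}D_n]_n$, which depends only on $m$. So $T_Y^{km}E$ lies in a single $n$-cell.

Next we check that the sets (10) are disjoint for distinct quadruples $(m,\rho,\eta,b)$. Suppose that two of them meet. Then they have the same height in $X_{n+1}$. They have the same $\eta$, because the sets $S_\eta D_n$ are disjoint. They have the same $\rho$, because the height is congruent to $\rho$ modulo $k$. The height $j+c(a+b)$ determines $j$ and $a+b$. As $B_{\rho,\eta}$ is a packing, $a+b$ determines $a$ and $b$. So the quadruples coincide, and $(F_n,E)$ is a tower for $T_Y^k$.

Each set (10) has measure $\mu(E_{n+1})\nu(D_n)$. There are $|A'|h/k$ values of $m$, and at least $k|H_n|(1-\epsilon_n)N/|A|$ triples $(\rho,\eta,b)$. Since $hN\mu(E_{n+1})=\mu(X_n)$, the tower has measure at least
$$
(1-k/t_n)(1-\epsilon_n)\,\mu(X_n)\,|H_n|\,\nu(D_n),
$$
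which tends to $1$. ∎

The case of the trivial group is already of interest.

**COROLLARY 3.2** *There is a mixing transformation of rank one all of whose nonzero powers have funny rank one. Consequently, for every $k\ge1$, there is a mixing transformation of funny rank one whose rank is exactly $k$.*

*Proof.* Apply Theorems 2.1 and 3.1 with $\Lambda=0$ and $Y$ a point. For the second statement, use King's theorem [K2] that $\operatorname{rank}(R^k)=k\operatorname{rank}(R)$ when $R$ is mixing. ∎

## 4 The counterexamples

We need two actions of rank one along finite subgroups.

**EXAMPLES**

(a) *The torus.* Let $Y'=\mathbf T^{\mathbf N}$ with Haar measure, where $\mathbf T=\mathbf R/\mathbf Z$. Let $H'_n$ consist of the points $y$ with $2^ny_i=0$ for $i\le n$ and $y_i=0$ for $i>n$. Let $\Lambda'=\bigcup H'_n$ act by translation. Let $D'_n$ be the set of points whose first $n$ coordinates lie in the real interval $[0,2^{-n})$. The towers $(H'_n,D'_n)$ form an increasing generating sequence of partitions, so the action has rank one along $(H'_n)$.

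(b) *A locally finite field.* Let $K$ be an infinite field which is the union of finite subfields $K_1\subset K_2\subset\cdots$, for instance the algebraic closure of $\mathbf F_2$. Let $Y''$ be the character group of $(K,+)$, with Haar measure. The torsion group $\Lambda''=K^\times$ acts by $(S_gy)(a)=y(g^{-1}a)$.

The second example disposes of Kalikow's theorem for general abelian groups. The obstruction to threefold mixing is Ledrappier's [L], and Miles and Ward [MW] show that finite order of mixing also occurs for algebraic actions of $\mathbf Q^\times$. The additional observation is that over a locally finite field the action has rank one. For comparison, Danilenko [D] constructs rank one actions of direct sums of finite groups which are mixing of all orders.

**PROPOSITION 4.1** *The action of $K^\times$ on $Y''$ is mixing, and has rank one along the finite subgroups $K_n^\times$. It is not threefold mixing.*

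*Proof.* The functions $e_a(y)=y(a)$, for $a\in K$, form an orthonormal basis, and $e_a\circ S_g^{-1}=e_{ga}$. So $K^\times$ acts on the functions of mean zero by its regular representation, and the action is mixing.

Fix a nontrivial character $\chi_n$ of $(K_n,+)$, and let $D''_n=\{y:y|_{K_n}=\chi_n\}$. The group $K_n^\times$ acts simply transitively on the nontrivial characters of $K_n$. Hence the sets $S_gD''_n$, for $g\in K_n^\times$, are disjoint, and they are all but one of the atoms of the partition by $y|_{K_n}$. These partitions increase and generate, and the missing atom has measure $1/|K_n|$. This proves rank one.

Finally, for $g\ne0,-1$, we have $\int e_1e_ge_{-1-g}=1$, whereas each factor is a translate of $e_1$ and has mean zero. The three ratios $g$, $-1-g$ and $(-1-g)/g$ are injective functions of $g$, so they all leave every finite set as $g$ does. Thus the action is not threefold mixing. ∎

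The subgroups $K_n^\times$ form a Følner sequence, and have the bounded intersection property with $C=1$. So the only hypothesis of [JY] that fails is the existence of an element of infinite order.

**THEOREM 4.2** *Let $\omega:\mathbf N\to\mathbf N$ tend to infinity. There is a mixing transformation $T$ of a standard probability space with the following properties.*

*(a) Every nonzero power of $T$ has rank one along a Følner sequence. For $T$ itself, the $n$th shape is a disjoint union of at most $\omega(h_n)$ intervals of length $h_n$, where $h_n\to\infty$.*

*(b) The centralizer of $T$ contains $\mathbf T^{\mathbf N}$, and so it is not the weak closure of the powers of $T$.*

*(c) $T$ has continuum many factors.*

*(d) $T$ has an ergodic self-joining which is neither product measure nor carried by a graph.*

*Thus $T$ is mixing and of funny rank one, but it is neither prime nor simple, and it does not have minimal self-joinings.*

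*Proof.* Carry out the construction of section 2 with $\Lambda=\Lambda'\times\Lambda''$ and $H_n=H'_n\times K_n^\times$. The product action on $Y=Y'\times Y''$ has rank one along $(H_n)$, with bases $D'_n\times D''_n$. Put $T=T_Y$. Theorem 2.1 shows that $T$ is mixing, and Theorem 3.1 gives (a).

Every translation of the coordinate $Y'$ commutes with $T$. On the other hand, the powers of a mixing transformation form a closed countable subgroup of the group of all measure-preserving transformations. This proves (b).

For each $I\subset\mathbf N$, the coordinates $x$ and $y'_i$ ($i\in I$) generate an invariant $\sigma$-algebra. These are distinct for distinct $I$, which proves (c).

For (d), use the same $R$ and $\varphi$ with the fibre $Z=Y'\times Y''\times Y''$, where $\Lambda''$ acts diagonally on the last two coordinates. As $\Lambda'$ is ergodic on $Y'$ and $\Lambda''$ is mixing on $Y''$, the action of $\Lambda$ on $Z$ is ergodic. By Theorem 2.1, $T_Z$ is mixing. So the image of its invariant measure under
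$$
(x,y',y''_1,y''_2)\mapsto\bigl((x,y',y''_1),\,(x,y',y''_2)\bigr)
$$
is an ergodic self-joining of $T$. It is not product measure, because the two $x$ coordinates agree. It is not carried by a graph, because the conditional distribution of the second point given the first is nonatomic. ∎

The proof of (d) shows that $T$ is a relatively weakly mixing extension of its factor on $X\times Y'$. By (b), every compact metrizable abelian group embeds in the centralizer of $T$.

## 5 Bounded intersections

The function $\omega$ in Theorem 4.2 cannot be taken bounded. Suppose that $F\subset\mathbf Z$ is a disjoint union of at most $p$ intervals of length $h$. An interval of length $h$ meets at most two members of a disjoint family of such intervals. So $F$ meets at most $2p$ pairwise disjoint translates of itself, and the following applies. It is essentially the argument of King and Ryzhikov ([K3], [R1]), and we include it for completeness.

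**PROPOSITION 5.1** *A mixing action of a countably infinite abelian group $G$, of rank one along shapes with the bounded intersection property, has twofold minimal self-joinings.*

*Proof.* Let $\lambda$ be an ergodic self-joining, and let $(F_n,E_n)$ be the towers. Put $a_n(g)=\lambda(E_n\times T^gE_n)/\mu(E_n)$ for $g\in F_n-F_n$, and $a_n(g)=0$ otherwise.

For fixed $x$, the translates $F_n-g$ for which $x\in T^gE_n$ are pairwise disjoint. Those with $g\in F_n-F_n$ meet $F_n$, so there are at most $C$ of them. Integrating over $E_n\times X$ gives $\sum_ga_n(g)\le C$. If $D_n,D'_n$ are unions of levels, then invariance of $\lambda$ gives
$$
\lambda(D_n\times D'_n)\le\sum_ga_n(g)\,\mu(T^gD_n\cap D'_n).
$$

Pass to a subsequence along which each $a_n(g)$ converges, say to $a(g)$. Approximating measurable sets $D,D'$ by unions of levels, and using mixing for the large $g$, we obtain
$$
\lambda(D\times D')\le\sum_ga(g)\,\mu(T^gD\cap D')+C\mu(D)\mu(D').
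$$
So $\lambda$ is dominated by a summable combination of $\mu\times\mu$ and the graph measures of the $T^g$. All of these are ergodic, and distinct ergodic measures are mutually singular. Hence $\lambda$ is one of them. ∎

In particular, the action in Proposition 4.1 has twofold minimal self-joinings, although it is not threefold mixing. We do not know whether the bounded intersection property can be omitted from the multiple mixing theorem of [JY] when $G=\mathbf Z^d$ with $d\ge2$.
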